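\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}
  {\end{proof}}

\title{On cycle-conformal braces: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a perfect matching is \emph{cycle-conformal} if it still has one after the vertices of any even cycle are deleted.
\emph{Braces} are the bipartite graphs at which the tight cut decomposition of a matching covered graph ends.

Gorsky and Kuske recently proved that $C_4$ is the only cycle-conformal brace that is Pfaffian and that $K_{3,3}$ is the only one that is cubic.
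Their first proof rests on the structure theorem for Pfaffian braces, and their second on a long analysis of subdivisions of $K_{3,3}$.

We prove the first theorem in a few lines and the second in about a page, using only Menger's theorem and two standard properties of braces.
The same tools show that every cycle-conformal brace is complete bipartite, which confirms both conjectures of Gorsky and Kuske.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two perfect matchings of a graph $G$ differ along even cycles, and for each such cycle $C$ the graph $G-V(C)$ has a perfect matching.
A cycle with the latter property is \emph{conformal}.
If $G$ has a perfect matching and every even cycle in $G$ is conformal, then $G$ is \emph{cycle-conformal}.\footnote{We take this name from~\cite{GK}. Other authors write \emph{cycle-extendable}, \emph{cycle-nice} or, for bipartite graphs, \emph{1-cycle resonant}.}

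This property is usually studied in \emph{matching covered} graphs, the connected graphs in which each edge belongs to a perfect matching.
Among these, the planar, bipartite, cycle-conformal graphs were described by Guo and Zhang~\cite{GZ03,GZ04} and by Zhang and Li~\cite{ZL}.
Dalwadi, Pause, Diwan, and Kothari~\cite{DPDK} completed the planar case.
They also showed that cycle-conformality passes from a graph to the pieces of its tight cut decomposition~\cite{Lov87}.
The bipartite pieces are the \emph{braces}: the 2-connected, bipartite graphs in which every matching with at most two edges lies in a perfect matching.
For $t\geq 2$ the brace $K_{t,t}$ is cycle-conformal, since deleting a cycle leaves some $K_{s,s}$ with $s\geq 0$.
Gorsky and Kuske~\cite{GK} took up the question of whether there are any others.

\paragraph{Our results.}
We give short proofs of the two main theorems of~\cite{GK}.
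The first concerns Pfaffian graphs, which are defined in Section~\ref{sec:prelim}.

\begin{theorem}[Gorsky and Kuske~\cite{GK}]\label{thm:pfaffian}
A brace is both Pfaffian and cycle-conformal if and only if it is $C_4$.
\end{theorem}

The original proof invokes the structure theorem for Pfaffian braces of Robertson, Seymour, and Thomas~\cite{RST} and McCuaig~\cite{McC04}, and carries a non-conformal cycle from a planar brace through the gluing operation of that theorem.
We only count forward edges on three paths.

\begin{theorem}[Gorsky and Kuske~\cite{GK}]\label{thm:cubic}
A cubic brace is cycle-conformal if and only if it is $K_{3,3}$.
\end{theorem}

Here the original proof builds a subdivision of $K_{3,3}$ with five unsubdivided edges, through several rounds of rerouting, and then examines the paths attached to it in order to find a tight cut.
Our proof needs no extremal choice and no tight cuts.
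An argument with two cases shows that deleting a vertex and its neighbours disconnects the graph, and counting colours then shows that there are only six vertices.

Gorsky and Kuske conjectured that every regular, cycle-conformal brace is complete bipartite and, more tentatively, that regularity can be dropped.
To our knowledge both conjectures have remained open.
Our tools suffice to prove them.

\begin{theorem}\label{thm:general}
The cycle-conformal braces are exactly the graphs $K_{t,t}$ with $t\geq 2$.
\end{theorem}

\paragraph{Related work.}
The count behind Theorem~\ref{thm:pfaffian} is not new.
It is the easy direction of a theorem of Fischer and Little~\cite{FL} on orientations in which all even cycles are oddly oriented, and Zhang and Li~\cite{ZL} had already connected that theorem to planar, cycle-conformal graphs.
We merely observe that it settles the Pfaffian case.

Finding a cycle whose deletion isolates a vertex is the strategy of~\cite{GK} for cubic braces, and it also appears in~\cite{DPDK}.
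The three paths with which we start are the classical configuration for three vertices on no common cycle, as in the theorem of Watkins and Mesner~\cite{WM}; see also Lov\'asz's result on cycles through three edges~\cite[Problem~6.67]{Lov79}.
We use neither result.

The idea of studying cycle-conformality through odd components and the colours of their neighbours is due to Guo and Zhang~\cite{GZ94,GZ03}.
The configuration in Claim~\ref{cl:edge} below generalises the subdivision of $K_{3,3}$ from~\cite{GK}, and the first case of Claim~\ref{cl:local} extends a rerouting used there.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects our tools.
Theorems~\ref{thm:pfaffian}, \ref{thm:cubic}, and~\ref{thm:general} are proved in Sections~\ref{sec:pfaffian}, \ref{sec:cubic}, and~\ref{sec:general}, respectively.
These three sections are independent of each other, so a reader who only wants the theorems of~\cite{GK} may stop after Section~\ref{sec:cubic}.

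\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple.
The two colour classes of a bipartite graph are \emph{black} and \emph{white}.
For a vertex set or subgraph $X$, we write $N(X)$ for the set of vertices outside $X$ that have a neighbour in $X$.

\paragraph{Paths and cycles.}
For vertices $x,y$ of a path $P$, the subpath from $x$ to $y$ is $xPy$, and we concatenate such expressions in the usual way.
An \emph{$X$-$Y$-path} meets $X$ exactly in its first vertex and $Y$ exactly in its last.
We need the following standard forms of Menger's theorem.

\begin{proposition}[Menger, see~{\cite[Section~3.3]{Diestel}}]\label{prop:menger}
Let $G$ be a graph and $X,Y\subseteq V(G)$.
If there are no $k$ disjoint $X$-$Y$-paths, then $V(G)$ is the disjoint union of sets $U_1,S,U_2$ such that $|S|<k$, $X\subseteq U_1\cup S$, $Y\subseteq U_2\cup S$, and no edge joins $U_1$ to $U_2$.

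If $G$ is $k$-connected, then any two vertices are joined by $k$ internally disjoint paths.
If in addition $|Y|\geq k$ and $x\notin Y$, then there are $k$ paths from $x$ to $Y$ that pairwise share only $x$.
\end{proposition}

Two disjoint paths between two cycles allow us to merge the cycles.

\begin{lemma}\label{lem:merge}
Let $O$ and $Z$ be disjoint cycles, let $y\in V(O)$, and let $P$ be a path in $Z$.
If two disjoint $O$-$Z$-paths $R_1,R_2$ end on $P$, then $O\cup Z\cup R_1\cup R_2$ contains a cycle through $y$ and through all vertices of $Z$ that are not internal to $P$.
\end{lemma}
\begin{proof}
Join the first vertices of $R_1$ and $R_2$ by a path $Q$ in $O$ that contains $y$.
In $Z$, replace the part of $P$ between their last vertices by $R_1\cup Q\cup R_2$.
\end{proof}

\paragraph{Matching theory.}
A graph with a perfect matching is \emph{Pfaffian} if its edges can be oriented so that, on walking around any conformal, even cycle, one traverses an odd number of edges forwards.
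All that we use about braces is the following.

\begin{proposition}[Plummer~\cite{Plu80,Plu86}]\label{prop:plummer}
Let $G$ be a brace other than $C_4$.
Then $G$ is 3-connected.
Moreover, if $X$ is a non-empty subset of one colour class and $N(X)$ is not the whole of the other class, then $|N(X)|\geq |X|+2$.
\end{proposition}

The next lemma is a form of the familiar fact that braces have only trivial separators of order three (compare~\cite{McC00} for the cubic case).

\begin{lemma}\label{lem:four}
Any two disjoint cycles in a brace are joined by four disjoint paths.
\end{lemma}
\begin{proof}
Suppose this fails for the cycles $O_1,O_2$.
Take $U_1,S,U_2$ from Proposition~\ref{prop:menger}, with $|S|\leq 3$ and $V(O_i)\subseteq U_i\cup S$.
Then $U_2\neq\emptyset$, and by symmetry we may assume that $O_1$ has at most one vertex in $S$.
Thus $U_1$ contains both colours, so the inequality of Proposition~\ref{prop:plummer} applies to every non-empty, monochromatic subset of $U_2$.

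If $U_2$ contained both colours, its black and white parts would have disjoint neighbourhoods of total size at least $|U_2|+4$ within $U_2\cup S$, which is impossible.
So $U_2$ is monochromatic, $N(U_2)\subseteq S$, and $|U_2|+2\leq |N(U_2)|\leq 3$.
Hence $U_2$ is a single vertex with neighbourhood $S$.
But then $U_2\cup S$ induces a star and cannot contain $O_2$.
\end{proof}

\section{Pfaffian braces}\label{sec:pfaffian}

In a cycle-conformal, bipartite graph, the Pfaffian condition constrains every cycle.
Three cycles already give a contradiction, by the count from~\cite{FL}.

\begin{proof}[Proof of Theorem~\ref{thm:pfaffian}]
Clearly $C_4$ is Pfaffian and cycle-conformal.
Let $G$ be any other Pfaffian brace and fix an orientation witnessing this.
As $G$ is 3-connected, two vertices $a,b$ of the same colour are joined by three internally disjoint paths $P_1,P_2,P_3$, all of even length.
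Let $f_i$ be the number of edges traversed forwards when walking along $P_i$ from $a$ to $b$.
Two of these numbers have the same parity, say $f_1$ and $f_2$.
Walking out along $P_1$ and back along $P_2$, we traverse $f_1+|E(P_2)|-f_2$ edges forwards.
This number is even, so the cycle $P_1\cup P_2$ is not conformal.
\end{proof}

\section{Cubic braces}\label{sec:cubic}

We show that in a cubic brace other than $K_{3,3}$, any given vertex can be isolated by deleting a cycle.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
We have seen that $K_{3,3}$ is cycle-conformal.
Conversely, let $G$ be a cubic, cycle-conformal brace, and let $v$ be a vertex, say a black one, with neighbours $y_1,y_2,y_3$.
We use cycle-conformality only to conclude that
\begin{equation}\label{eq:star}
\text{no cycle of $G-v$ contains all of $y_1,y_2,y_3$.}\tag{$*$}
\end{equation}

The graph $G-v$ is 2-connected.
It therefore has a cycle through $y_1$ and $y_2$, which misses $y_3$, and two paths from $y_3$ to this cycle that share only $y_3$.
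Let $a$ and $b$ be the vertices at which they first meet the cycle.
By~\eqref{eq:star}, neither $a$-$b$-path in the cycle contains both $y_1$ and $y_2$.
We thus obtain internally disjoint $a$-$b$-paths $P_1,P_2,P_3$ in $G-v$ such that $y_i$ is internal to $P_i$.
Deleting $y_1,y_2,y_3$ from their union leaves two trees, $T_a$ containing $a$ and $T_b$ containing $b$.

We claim that $W=G-\{v,y_1,y_2,y_3\}$ is disconnected.
Otherwise $W$ contains a $T_a$-$T_b$-path $R$, say from $p$ to $q$.
This path uses no edge of $P_1\cup P_2\cup P_3$, so $p\neq a$ and $q\neq b$, as $G$ is cubic.
We may assume that $p$ lies on $P_1$ and that $q$ lies on $P_1$ or $P_2$ (see Figure~\ref{fig:theta}).
\begin{itemize}
\item If $q$ lies on $P_2$, then the cycle $pP_1bP_3aP_2qRp$ contradicts~\eqref{eq:star}.
\item If $q$ lies on $P_1$, then the cycle $O=pP_1qRp$ contains $y_1$ and is disjoint from the cycle $Z=P_2\cup P_3$.
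By Lemma~\ref{lem:four}, there are three disjoint $O$-$Z$-paths avoiding $v$.
Two of them end on the same one of the two $y_2$-$y_3$-paths in $Z$.
Lemma~\ref{lem:merge} now yields a cycle that contradicts~\eqref{eq:star}.
\end{itemize}

So $W$ has at least two components.
Define the \emph{surplus} of a subgraph as its number of black vertices minus its number of white vertices.
Since $G$ has a perfect matching, $W$ has surplus~2.
If a component of $W$ has white vertices, then all their neighbours in $G$ lie in that component and differ from $v$, so it has surplus at least 2 by Proposition~\ref{prop:plummer}.
Any other component is a single black vertex and has surplus 1.
Hence $W$ consists of two isolated vertices.
Thus $G$ has six vertices and is $K_{3,3}$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,dot/.style={circle,fill=gray,inner sep=1.7pt}]
  \foreach \s in {0,7}{
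    \begin{scope}[xshift=\s cm]
      \draw (0,0)--(1,1)--(3,1)--(4,0)--(3,-1)--(1,-1)--(0,0)--(4,0);
    \end{scope}}
  \draw[line width=2pt] (1,1)--(3,1)--(4,0)--(3,-1)--(1,-1)--(0,0)--(3,0)--cycle;
  \draw[line width=2pt] (7,0)--(11,0)--(10,-1)--(8,-1)--cycle;
  \draw[line width=2pt] (8,1)--(10,1) arc[start angle=0,end angle=180,radius=1];
  \foreach \s in {0,7}{
    \begin{scope}[xshift=\s cm]
      \node[dot,label=left:$a$] at (0,0) {};
      \node[dot,label=right:$b$] at (4,0) {};
      \node[dot,label=above:$y_1$] at (2,1) {};
      \node[dot,label=below:$y_2$] at (2,0) {};
      \node[dot,label=below:$y_3$] at (2,-1) {};
      \node[dot,label=left:$p$] at (1,1) {};
    \end{scope}}
  \node[dot,label=below:$q$] at (3,0) {};
  \node[dot,label=right:$q$] at (10,1) {};
  \node at (2.65,0.55) {$R$};
  \node at (10.1,1.85) {$R$};
\end{tikzpicture}
\caption{The two cases in the proof of Theorem~\ref{thm:cubic}, with lines representing paths. The path $R$ creates either a cycle through $y_1,y_2,y_3$ or two disjoint cycles that can be merged into one.}
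\label{fig:theta}
\end{figure}

\section{Arbitrary braces}\label{sec:general}

Without a bound on the degrees, we look for odd components rather than just isolated vertices.
A \emph{remnant} of $G$ is a component of $G-V(C)$ for some cycle $C$.
In a cycle-conformal, bipartite graph every remnant has even order.

Let $K$ be a remnant.
For distinct $x,y\in N(K)$, we write $xKy$ for any $x$-$y$-path of length at least two whose internal vertices all lie in $K$.
A path \emph{encloses} $K$ if it is disjoint from $K$, contains $N(K)$, and has two distinct endpoints in $N(K)$.

\begin{lemma}\label{lem:enclose}
Let $K$ be a remnant of a cycle-conformal, bipartite graph, let $P$ be an $x$-$y$-path enclosing $K$, and let $Q$ be a path $xKy$.
Then every component of $K-V(Q)$ is a remnant, and $x$ and $y$ have different colours.
\end{lemma}
\begin{proof}
The cycle $P\cup Q$ contains $N(K)$, which gives the first assertion.
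Hence both $K$ and $K-V(Q)$ have even order, and so $Q$ has an even number of internal vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $G$ be a cycle-conformal brace other than $C_4=K_{2,2}$.
We must show that $G$ is complete bipartite.
As $G$ is 3-connected, each vertex is avoided by some cycle, so remnants exist, and every remnant has at least three neighbours.

Choose a remnant $K$ of minimum order and a cycle $C$ such that $K$ is a component of $G-V(C)$.
List $N(K)$ as $z_0,\dots,z_{m-1}$ in order along $C$, with indices modulo $m$.
These vertices divide $C$ into \emph{segments} $S_0,\dots,S_{m-1}$, where $S_i$ is a path from $z_i$ to $z_{i+1}$.
The other $z_i$-$z_{i+1}$-path in $C$ encloses $K$.
By Lemma~\ref{lem:enclose}, the colours of the $z_i$ alternate, so $m$ is even and at least~4.

\begin{claim}\label{cl:edge}
$K$ is a single edge $uv$, where $u$ is adjacent to the $z_i$ with $i$ even and $v$ to those with $i$ odd.
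\end{claim}
\begin{claimproof}
By Lemma~\ref{lem:enclose} and the minimality of $K$, every path $z_iKz_{i+1}$ contains all vertices of $K$.
Taking a shortest one shows that $K$ is an induced path.
An internal vertex $w$ of $K$ has degree at least three in $G$, and would therefore be adjacent to some $z_i$.
But a path $z_iKz_{i+1}$ starting with the edge $z_iw$ would miss an endpoint of $K$.
So $K$, having even order, is a single edge.
The colours determine the adjacencies.
\end{claimproof}

Our setting is preserved by rotating or reflecting the indices, if we exchange $u$ and $v$ when necessary.
If $S_i$ is a single edge, let $L_i$ be empty.
Otherwise, replace $S_i$ in $C$ by $z_iKz_{i+1}$, delete the resulting cycle from $G$, and let $L_i$ be the remnant that contains the internal vertices of $S_i$.
In this case $L_i$ is disjoint from $K$ and from all other segments, and $\{z_i,z_{i+1}\}\subseteq N(L_i)\subseteq V(C)$.

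\begin{claim}\label{cl:local}
$N(L_i)$ is disjoint from every segment other than $S_{i-1}$, $S_i$, and $S_{i+1}$.
\end{claim}
\begin{claimproof}
We may assume that $i=0$.
Put $L=L_0$ and $P=S_1\cup\dots\cup S_{m-1}$, so that $P$ is a path from $z_1$ to $z_0$ containing $N(L)$.
Suppose that $N(L)$ meets $S_t$, where $2\leq t\leq m-2$, and let $q$ be the vertex of $N(L)$ that is closest to $z_t$ on $S_t$.

First let $t$ be even.
Then $K$ is enclosed by
\[
z_0PqLz_1Pz_t\quad\text{if } q\neq z_t,\qquad\text{and by}\qquad z_1Pz_tLz_0Pz_{t+1}\quad\text{if } q=z_t.
\]
In each case the endpoints have the same colour, contrary to Lemma~\ref{lem:enclose}.

Now let $t$ be odd, so that $3\leq t\leq m-3$.
By the even case, $N(L)$ is disjoint from $S_{t-1}$ and $S_{t+1}$.
Consider the two paths
\[
z_1Pz_{t-1}\,u\,z_0Pq
\qquad\text{and}\qquad
z_0Pz_{t+2}\,v\,z_1Pz_{t-1}\,u\,z_{t+1}Pq.
\]
Any vertex of $P$ missed by one of them lies on $S_{t-1}$, on $S_{t+1}$, or on $S_t$ before $q$.
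Hence both paths enclose $L$.
By Lemma~\ref{lem:enclose}, the colour of $q$ differs from those of both $z_1$ and $z_0$, which is impossible.
\end{claimproof}

\begin{claim}\label{cl:segments}
Every segment is a single edge.
\end{claim}
\begin{claimproof}
Suppose not, say $L_0$ is non-empty.
Then $L_0$ has a neighbour $q\notin\{z_0,z_1\}$.
By Claim~\ref{cl:local} and symmetry, we may assume that $q$ is an internal vertex of $S_1$.
Let $O$ be a cycle $z_1S_1qL_0z_1$, and let $Z$ be the cycle formed by $S_2\cup\dots\cup S_{m-1}$ and $z_0uz_2$.
All vertices of $O$ other than $z_1$ lie in $L_0\cup L_1$.
The cycle $Z$ avoids $L_0\cup L_1$ and $z_1$, and it contains $N(v)\setminus\{z_1\}$.

By Lemma~\ref{lem:four}, there are three disjoint $O$-$Z$-paths avoiding $z_1$.
They start in $L_0\cup L_1$, and Claim~\ref{cl:local} gives
\[
N(L_0\cup L_1)\subseteq\{z_1\}\cup V(S_2)\cup V(S_{m-1}).
\]
So each of them stays in $L_0\cup L_1$ until it ends on $S_2$ or $S_{m-1}$.
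Two of them end on the same segment, and Lemma~\ref{lem:merge}, with $y=z_1$, yields a cycle that contains $N(v)$ but not $v$.
This cycle is not conformal.
\end{claimproof}

Thus $V(C)=N(K)$.
A second component $K'$ of $G-V(C)$ would have two neighbours $z_i,z_j$ of the same colour.
The path $z_{i+1}z_{i+2}\cdots z_jK'z_iz_{i-1}\cdots z_{j+1}$ would then enclose $K$ and contradict Lemma~\ref{lem:enclose}.
Hence $V(G)=V(C)\cup\{u,v\}$, and each of $u,v$ is adjacent to all vertices of the opposite colour.

Finally, let $i$ be even and $j$ be odd, with $z_i$ and $z_j$ not consecutive on $C$.
Substituting $v$ for $z_i$ and $u$ for $z_j$ in $C$ gives a cycle that misses only $z_i$ and $z_j$.
This cycle is conformal, so $z_iz_j\in E(G)$.
Therefore $G$ is complete bipartite.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both main theorems of~\cite{GK}, and both conjectures made there, follow from elementary connectivity properties of braces.
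We end with two remarks on bipartite graphs that need not be braces.

\paragraph{Pfaffian graphs and planarity.}
Gorsky and Kuske go on to show, by way of tight cuts, that a matching covered, bipartite, cycle-conformal graph which is Pfaffian must be planar.
Section~\ref{sec:pfaffian} gives this directly, because it only needs two vertices of the same colour that are joined by three internally disjoint paths.
Every non-planar, bipartite graph has such a pair, as Zhang and Li~\cite{ZL} observed.
Indeed, it contains a subdivision of $K_5$ or $K_{3,3}$ by Kuratowski's theorem, and any two branch vertices of the same colour will do.

\paragraph{Tight cuts.}
Together with~\cite{DPDK}, Theorem~\ref{thm:general} shows that all braces of a matching covered, cycle-conformal graph are complete bipartite, up to parallel edges.
This condition is not sufficient, even for planar, bipartite graphs~\cite{GK}.
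To characterise all matching covered, bipartite, cycle-conformal graphs, it remains to determine which ways of joining complete bipartite graphs along tight cuts preserve the property.

\end{document}
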